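\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{palatino}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Curved commutators via positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Zeng that, in every dimension $n$, the $L^p$ boundedness of the commutator $[b,H_\gamma]$ with the Hilbert transform along a monomial curve forces $b\in\BMO_\gamma$. We compose $n$ positive pieces of $H_\gamma$ into an operator that dominates an average over a cube, and test its commutator on one indicator function. No error terms arise, and the geometry reduces to the inverse function theorem at a single point.
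\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the lower bound for commutators of the Hilbert transform along a monomial curve in $\R^n$. Such a curve has the form
\[
\gamma(t)=\begin{cases}
(\eps_1|t|^{\alpha_1},\ldots,\eps_n|t|^{\alpha_n}), & t\ge 0,\\
(\eps_1'|t|^{\alpha_1},\ldots,\eps_n'|t|^{\alpha_n}), & t<0,
\end{cases}
\]
with exponents $0<\alpha_1<\cdots<\alpha_n$ and signs $\eps_i,\eps_i'\in\{-1,1\}$ such that $\eps_j\ne\eps_j'$ for at least one $j$. The operators in question are
\[
H_\gamma f(x):=\mathrm{p.v.}\int_\R f(x-\gamma(t))\frac{\ud t}{t},\qquad
[b,H_\gamma]f:=bH_\gamma f-H_\gamma(bf).
\]
A $\gamma$-cube is an axis-parallel box with side lengths $r^{\alpha_1},\ldots,r^{\alpha_n}$ for some $r>0$, and
\[
\|b\|_{\BMO_\gamma}:=\sup_{Q:\,\text{$\gamma$-cube}}\frac1{|Q|}\int_Q|b-b_Q|,\qquad b_Q:=\frac1{|Q|}\int_Q b.
\]

Bongers, Guo, Li and Wick \cite{BGLW} showed that $b\in\BMO_\gamma$ is sufficient for the boundedness of $[b,H_\gamma]$ on $L^p$, $1<p<\infty$, and left its necessity open. In the plane, necessity is due to Oikari \cite{O22} for the parabola and related curves, and to Li, Martikainen and Oikari \cite{LMO} for all monomial curves (see also \cite{O23}). These works adapt Hyt\"onen's approximate weak factorization \cite{Hyt18} to the geometry of the curve.

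Higher dimensions were settled by Li and Zeng \cite{LZ}, who present the details for $n=3$. They join the points of a $\gamma$-cube $Q$ to those of a companion cube $P$ by chains of $n$ steps along the curve, and telescope the increment of $b$ along each chain. The chains come from a quantitative fixed point argument with two large parameters. These parameters also make the resulting Jacobian almost constant, and the error is absorbed in two separate cases, according to the size of $b-b_Q$ on $P$.

We keep the chains and the telescoping of \cite{LZ}, and replace the quantitative analysis by positivity. Cutting $H_\gamma$ off between consecutive parallel slabs produces positive operators $T_1,\ldots,T_n$, and the Leibniz rule controls the commutator of $T=T_n\cdots T_1$ by that of $H_\gamma$. Since $T$ is positive, we may discard all the chains except those near one nondegenerate chain, and we need only a crude bound on the Jacobian. One test function then finishes the proof. Thus the fixed point estimates, the large parameters, the error terms and the two cases all disappear, and every dimension is treated at once.

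The individual tools are classical. The Leibniz rule was applied to products of Riesz transforms in the lower bound of Coifman, Rochberg and Weiss \cite{CRW}. Iterating along a curve in order to fill an open set is a familiar device for averaging operators, see e.g.\ Christ \cite{Chr}. Our final test is a form of the median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR19} (see also \cite{Hyt18}), with $b_Q$ as the threshold. That method does not apply directly to $H_\gamma$, as was noted in \cite{BGLW}, but it does apply to $T$.

Here is the statement that we prove.

\begin{thm}[Li and Zeng \cite{LZ}]\label{thm:main}
Let $\gamma$ be a monomial curve in $\R^n$, let $1\le p\le\infty$ and let $b\in L^1_{\rm loc}(\R^n;\C)$. If $[b,H_\gamma]$ is bounded on $L^p$, then $b\in\BMO_\gamma$ and
\[
\|b\|_{\BMO_\gamma}\le C\,\|[b,H_\gamma]\|_{L^p\to L^p},
\]
where $C$ depends only on $\gamma$.
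\end{thm}

We use the hypothesis only for $f\in L^\infty_c$, the bounded functions of compact support, and only at points away from the support of $f$. There the integrals defining $[b,H_\gamma]f$ converge absolutely almost everywhere. None of the results cited above is needed in the proof.

\section{Preliminaries}

Fix an index $j$ with $\eps_j\ne\eps_j'$ and put $\pi(x):=\eps_jx_j$, so that $\pi(\gamma(t))=\sign(t)|t|^{\alpha_j}$. Consider the slabs
\[
S_k:=\{x\in\R^n:|\pi(x)-3k|<1\},\qquad 0\le k\le n.
\]
If $x\in S_k$ and $x-\gamma(t)\in S_{k-1}$, then $1<\pi(\gamma(t))<5$, which means that $t\in I:=(1,5^{1/\alpha_j})$. Hence, for $1\le k\le n$, the operator $T_k:=1_{S_k}H_\gamma1_{S_{k-1}}$ is given by
\begin{equation}\label{eq:Tk}
T_kf(x)=1_{S_k}(x)\int_I(1_{S_{k-1}}f)(x-\gamma(t))\frac{\ud t}{t}.
\end{equation}
In particular $T_k$ is positive and maps $L_c^\infty$ into itself. By Minkowski's inequality, its norm on every $L^q$, $1\le q\le\infty$, is at most $L:=\int_I\ud t/t$. We set
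\[
T:=T_n\cdots T_1.
\]
The following lemma contains all the geometry that we need.

\begin{lem}\label{lem:key}
There are a $\gamma$-cube $Q$, a translate $P$ of $Q$ and a constant $c>0$, depending only on $\gamma$, such that every Borel function $f\ge0$ satisfies
\[
Tf(x)\ge c\int_Qf,\qquad x\in P.
\]
\end{lem}

\begin{proof}
Let $J:=\{t>0:|t^{\alpha_j}-3|<\frac1{2n}\}$, an open subinterval of $I$. The vectors $\gamma'(t)$, $t\in J$, span $\R^n$, because powers of $t$ with distinct exponents are linearly independent on any interval. Choose $a\in J^n$ such that $\gamma'(a_1),\ldots,\gamma'(a_n)$ is a basis. These vectors are the columns of $D\Gamma(a)$, where
\[
\Gamma(u):=\gamma(u_1)+\cdots+\gamma(u_n).
\]
By the inverse function theorem, $\Gamma$ maps an open neighbourhood $U\subset J^n$ of $a$ diffeomorphically onto an open neighbourhood $V$ of $\Gamma(a)$. Let $Q$ be a $\gamma$-cube centred at the origin, put $P:=\Gamma(a)+Q$, and take $Q$ so small that
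\[
|\pi(y)|<\tfrac12\quad\text{and}\quad x-y\in V\qquad\text{for all }y\in Q,\ x\in P.
\]

Writing $y=x-\Gamma(u)$ and iterating \eqref{eq:Tk}, we have
\[
Tf(x)=\int_{I^n}f(y)\prod_{k=0}^n1_{S_k}\Big(y+\sum_{i=1}^k\gamma(u_i)\Big)\frac{\ud u}{u_1\cdots u_n}.
\]
If $u\in U$ and $y\in Q$, then all the indicators equal $1$, since
\[
\Big|\pi\Big(y+\sum_{i=1}^k\gamma(u_i)\Big)-3k\Big|<\frac12+\frac k{2n}\le1.
\]
We discard all other $u$ and substitute $z=\Gamma(u)$. As $u_1\cdots u_n|\det D\Gamma(u)|$ is bounded on $I^n$, say by $1/c$, this gives
\[
Tf(x)\ge\int_U(1_Qf)(x-\Gamma(u))\frac{\ud u}{u_1\cdots u_n}\ge c\int_V(1_Qf)(x-z)\ud z.
\]
For $x\in P$ we have $Q\subset x-V$, so the last integral equals $\int_Qf$.
\end{proof}

\section{Proof of the main result}

Write $N:=\|[b,H_\gamma]\|_{L^p\to L^p}$, and let $Q$, $P$ and $c$ be as in Lemma \ref{lem:key}. We begin with two reductions.

First, the kernel of $H_\gamma$ is real, so $[\bar b,H_\gamma]$ also has norm $N$. The commutators with $\operatorname{Re}b$ and $\operatorname{Im}b$ therefore have norm at most $N$, and we may assume that $b$ is real-valued.

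Second, let $\delta_rx:=(r^{\alpha_1}x_1,\ldots,r^{\alpha_n}x_n)$ for $r>0$. Since $\delta_r\gamma(t)=\gamma(rt)$, the operator $H_\gamma$ commutes with $f\mapsto f(x_0+\delta_r\,\cdot)$, which is a multiple of an isometry of $L^p$. So replacing $b$ by $b(x_0+\delta_r\,\cdot)$ does not change $N$. Every $\gamma$-cube has the form $x_0+\delta_rQ$ up to a null set, and hence it suffices to bound the mean oscillation of $b$ on the one cube $Q$.

\subsection{The upper bound for $[b,T]$}
Multiplication by $b$ commutes with the cutoffs, so $[b,T_k]=1_{S_k}[b,H_\gamma]1_{S_{k-1}}$. Thus $\|[b,T_k]g\|_{L^p}\le N\|g\|_{L^p}$ for $g\in L_c^\infty$. For $f\in L_c^\infty$ we have the Leibniz rule
\[
[b,T]f=\sum_{k=1}^nT_n\cdots T_{k+1}\,[b,T_k]\,T_{k-1}\cdots T_1f.
\]
Indeed, the $k$th term is $A_k-A_{k-1}$, where $A_k:=T_n\cdots T_{k+1}(b\,T_k\cdots T_1f)\in L^1$, and $A_n-A_0=bTf-T(bf)$. Since $T_{k-1}\cdots T_1f\in L_c^\infty$, it follows that
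\begin{equation}\label{eq:upper}
\|[b,T]f\|_{L^p}\le nL^{n-1}N\|f\|_{L^p},\qquad f\in L_c^\infty.
\end{equation}

\subsection{The lower bound for $[b,T]$}
Subtracting a constant from $b$, we may assume that $b_Q=0$. Replacing $b$ by $-b$ if necessary, we may also assume that
\[
F:=\{x\in P:b(x)\le0\}\quad\text{satisfies}\quad|F|\ge\tfrac12|P|=\tfrac12|Q|.
\]
Neither operation changes $N$. Let $E:=\{y\in Q:b(y)>0\}$. By the positivity of $T$, Lemma \ref{lem:key} and $b_Q=0$, almost every $x\in F$ satisfies
\[
-[b,T]1_E(x)=T(b1_E)(x)-b(x)\,T1_E(x)\ge T(b1_E)(x)\ge c\int_Eb=\frac c2\int_Q|b|.
\]
Taking the $L^p(F)$ norm and using \eqref{eq:upper}, we get
\[
\frac c2\,|F|^{1/p}\int_Q|b|\le nL^{n-1}N|E|^{1/p}.
\]
Since $|E|\le|Q|\le2|F|$, we conclude that
\[
\frac1{|Q|}\int_Q|b-b_Q|\le\frac{4nL^{n-1}}{c\,|Q|}\,N.
\]
The constant on the right depends only on $\gamma$, and Theorem \ref{thm:main} is proved. \qed

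\begin{rem}
The same proof shows, for $1\le p,q\le\infty$ and every $\gamma$-cube $R$, that
\[
\frac1{|R|}\int_R|b-b_R|\le C\,|R|^{\frac1p-\frac1q}\,\|[b,H_\gamma]\|_{L^p\to L^q}.
\]
Indeed, each $T_k$ is bounded on both $L^p$ and $L^q$, so \eqref{eq:upper} holds with the $L^q$ norm on the left and $N=\|[b,H_\gamma]\|_{L^p\to L^q}$. The rescaling from $R$ to $Q$ multiplies this norm by $(|R|/|Q|)^{1/p-1/q}$. For $n=2$ and $1<p,q<\infty$, this estimate is due to Oikari \cite{O22,O23}.
\end{rem}

\end{document}
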